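# On linear generalized pseudo-Hessian structures and the geometric series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benayadi and Boucetta proved that the dual of a finite dimensional commutative associative algebra $\mathcal A$ is a generalized pseudo-Hessian manifold whose leaves are the orbits of the action $\Phi(a,\mu)=\exp(L_a^*)(\mu)$. These orbits are pseudo-Hessian, and they are affine special real when $\mathcal A^4=0$. We give an elementary proof of their whole theorem, using neither Lie algebroids nor an integrability theorem. Each orbit is open in an affine subspace, and in an affine chart its metric is a geometric series. Integrating this series twice gives a potential. The same formula shows that the orbit of $\mu$ is affine special real exactly when $\mu$ vanishes on $\mathcal A^4$.

*Keywords:* pseudo-Hessian manifolds, affine special real manifolds, commutative associative algebras.

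*MSC:* 53A15, 53C15.

## 1. Introduction

Recall that a pseudo-Riemannian metric $g$ on a manifold with a flat torsion-free connection $\nabla$ is called *pseudo-Hessian* when it can be written near each point as $g=\nabla d\phi$. The function $\phi$ is called a potential. The standard reference is [8], and the subclass of affine special real manifolds is studied in [2].

In [4], Benayadi and Boucetta replaced $g^{-1}$ by a symmetric bivector field $h$ which may degenerate. Their principal examples come from a commutative associative algebra $\mathcal A$, whose dual carries the field $h(a,b)(\mu)=\mu(ab)$. Linear fields of this form occur earlier in the theory of Poisson brackets of hydrodynamic type [3]. Theorem 7.1 of [4] states that $h$ is a generalized pseudo-Hessian structure, and that it is generalized affine special real if and only if $\mathcal A^4=0$. It also states that the leaves are the orbits of $\Phi(a,\mu)=\exp(L_a^*)(\mu)$, where $L_a(b)=ab$, and that these orbits are pseudo-Hessian, and affine special real when $\mathcal A^4=0$.

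The assertions on the orbits are obtained in [4] from a general theory. A long curvature computation (Lemma 4.1) characterizes exact para-Kähler Lie algebroids (Theorem 4.1), and this makes the cotangent bundle a Lie algebroid (Theorem 6.1). The integrability theorem for singular distributions [9] then provides leaves, to which the connection and the Codazzi equation are transferred (Proposition 6.1 and Theorem 6.2). Abouqateb, Boucetta and Bourzik [1, Theorem 2.4 and Proposition 2.5] gave a much shorter construction of the Lie algebroid, from which they again obtain the leaves. Ciaglia, Jost and Schwachhöfer [5] observed, within their theory of structure groups of algebras, that the identification of the leaves with the orbits follows from the theory of Lie group actions.

In this paper, we write down the orbit, its metric and a potential directly. The orbit of $\mu$ is open in the affine subspace $\mu+\mathcal A\mu$, so its manifold structure and its flat connection need no construction. Near $\mu$, at the point $(1+x)\mu$, we have
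$$
g(b\mu,c\mu)=\mu\Big(\frac{bc}{1+x}\Big),\qquad \phi=\mu\big((1+x)\log(1+x)-x\big).
$$
The pseudo-Hessian property is thus the identity $(t\log t)''=1/t$, read in the algebra. If $\mathcal A^4=0$, the geometric series for $g$ stops after its linear term, which is the affine special real condition. No Lie bracket or curvature is computed, and neither the Codazzi equation on the leaves nor the Poincaré lemma is needed.

Some ingredients have precedents. The formulas of Proposition 3.1 are stated in [4, Proposition 7.2], and we include their proof. The relation between commutative associative algebras and affine structures on abelian groups is classical (see [7]). So is the potential $\sum u_i\log u_i$ (see [8]), and potentials for several other algebras are found case by case in [4]. Hildebrand [6, Lemma 3.5] builds Hessian potentials from power series in a metrised Jordan algebra. His series is that of $x-\log(1+x)$, and it defines a different metric. The proof below relies on no result from these works.

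The paper has three further sections. Section 2 contains the definitions, Section 3 the proof and a refinement for a single orbit, and Section 4 some examples.

**Notations.** Throughout, $\mathcal A$ is a finite dimensional real commutative associative algebra, with or without a unit, and $\mathcal A^4$ is the span of the products of four elements. We write $\langle\mu,a\rangle=\mu(a)$. Let $\mathcal A_1=\mathbb R1\oplus\mathcal A$ be the algebra obtained by adjoining a unit. Since $\mathcal A$ is an ideal of $\mathcal A_1$, the formula
$$
\langle u\mu,b\rangle=\langle\mu,ub\rangle,\qquad u\in\mathcal A_1,\ \mu\in\mathcal A^*,\ b\in\mathcal A,
$$
makes $\mathcal A^*$ an $\mathcal A_1$-module. For $a\in\mathcal A$ we have $e^a\in1+\mathcal A$ and $\Phi(a,\mu)=e^a\mu$.

We denote by $\|u\|$ the operator norm of multiplication by $u$, for some fixed norm on $\mathcal A_1$. For $x\in\mathcal A$ with $\|x\|<1$, the usual series define $(1+x)^{-1}\in\mathcal A_1$ and $\log(1+x)\in\mathcal A$, and $e^{\log(1+x)}=1+x$.

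## 2. Generalized pseudo-Hessian manifolds and their leaves

In this section, we fix the terminology, following [4]. Let $\nabla$ be a flat torsion-free connection on a manifold $M$.

**Affine special real manifolds.** A pseudo-Hessian manifold $(M,\nabla,g)$ is *affine special real* if $\nabla g$ is parallel. In affine coordinates, this says that the second derivatives of the coefficients of $g$ vanish.

**Generalized pseudo-Hessian manifolds.** Let $h$ be a symmetric bivector field on $M$, and define $h_\#:T^*M\to TM$ by $\beta(h_\#\alpha)=h(\alpha,\beta)$. For 1-forms $\alpha,\beta,\gamma,\delta$ and a vector field $X$, put
$$
T(\alpha,\beta,\gamma)=(\nabla_{h_\#\alpha}h)(\beta,\gamma),\qquad
(\mathcal D_\alpha\beta)(X)=(\nabla_Xh)(\alpha,\beta)+(\nabla_{h_\#\alpha}\beta)(X), \tag{1}
$$
$$
(\mathcal D_\alpha T)(\beta,\gamma,\delta)=(h_\#\alpha).T(\beta,\gamma,\delta)-T(\mathcal D_\alpha\beta,\gamma,\delta)-T(\beta,\mathcal D_\alpha\gamma,\delta)-T(\beta,\gamma,\mathcal D_\alpha\delta). \tag{2}
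$$
Both $T$ and $\mathcal DT$ are tensor fields.

**Definition 2.1.** The triple $(M,\nabla,h)$ is a *generalized pseudo-Hessian manifold* if $T$ is totally symmetric. It is a *generalized affine special real manifold* if moreover $\mathcal DT=0$.

**Leaves and their metrics.** An *integral manifold* of $\operatorname{Im}h_\#$ is a connected immersed submanifold $N$ with $T_pN=\operatorname{Im}h_\#(p)$ for all $p\in N$. A *leaf* is an integral manifold which contains every integral manifold that it meets. When the leaves cover $M$, they form the singular foliation associated to $\operatorname{Im}h_\#$. The metric of a leaf is
$$
g(h_\#\alpha,h_\#\beta)=h(\alpha,\beta). \tag{3}
$$
It is well defined and nondegenerate, because at each point $\ker h_\#$ is the radical of $h$.

## 3. Linear generalized pseudo-Hessian structures and their orbits

In this section, $M=\mathcal A^*$ and $\nabla$ is its canonical flat connection. We regard the elements of $\mathcal A$ as constant 1-forms on $\mathcal A^*$, and we define $h$ by
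$$
h(a,b)(\mu)=\langle\mu,ab\rangle,\qquad a,b\in\mathcal A,\ \mu\in\mathcal A^*.
$$

**The tensors $T$ and $\mathcal DT$.** It suffices to evaluate them on constant forms.

**Proposition 3.1.** *For $a,b,c,d\in\mathcal A$ we have, at the point $\mu$,*
$$
h_\#a=a\mu,\qquad T(a,b,c)=\langle\mu,abc\rangle,\qquad(\mathcal D_aT)(b,c,d)=-2\langle\mu,abcd\rangle.
$$

*Proof.* The first formula restates the definition of $h$. Constant forms are parallel and $h(b,c)$ is a linear function, so $(\nabla_\xi h)(b,c)=\langle\xi,bc\rangle$ for every $\xi\in\mathcal A^*$. By (1), this gives the second formula and also $\mathcal D_bc=bc$. Each of the four terms in (2) is therefore $\langle\mu,abcd\rangle$, and three of them carry a minus sign. ∎

**The orbits.** We denote by $O_\mu=\{e^a\mu:a\in\mathcal A\}$ the orbit of $\mu$.

**Proposition 3.2.** *The orbit $O_\mu$ is open in the affine subspace $E_\mu=(1+\mathcal A)\mu$, and it is the leaf through $\mu$.*

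*Proof.* Let $\nu=e^a\mu$. The set $1+\mathcal A$ is closed under products and contains $e^a$ and $e^{-a}$, so $E_\nu=E_\mu$. The affine surjection $\mathcal A\to E_\nu$, $x\mapsto(1+x)\nu$, is an open map. It sends the ball $\|x\|<1$ into $O_\mu$, because $1+x=e^{\log(1+x)}$. Hence $O_\mu$ is open in $E_\mu$, and $T_\nu O_\mu=\mathcal A\nu=\operatorname{Im}h_\#(\nu)$. As a continuous image of $\mathcal A$, the orbit is connected, so it is an integral manifold.

Now let $N$ be any integral manifold and $\sigma:[0,1]\to N$ a smooth path. The vector bundle map $N\times\mathcal A\to TN$, $(\nu,a)\mapsto a\nu$, is onto and so has a smooth right inverse. Thus $\sigma'(t)=a(t)\sigma(t)$ for some smooth path $a(t)$ in $\mathcal A$. By commutativity,
$$
\frac{d}{dt}\Big(e^{-\int_0^ta(s)\,ds}\,\sigma(t)\Big)=0,
$$
so $\sigma$ stays in the orbit of $\sigma(0)$. Being connected, $N$ lies in a single orbit. ∎

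**The metric of an orbit.** Since $O_\mu$ is open in an affine subspace, $\nabla$ restricts to a flat torsion-free connection on it. Choose a vector space complement $W$ of $\{a\in\mathcal A:a\mu=0\}$ in $\mathcal A$. Then $x\mapsto x\mu$ is an isomorphism from $W$ to $\mathcal A\mu$, and
$$
x\longmapsto(1+x)\mu,\qquad x\in W,\ \|x\|<1, \tag{4}
$$
is an affine chart of $O_\mu$ centered at $\mu$.

**Proposition 3.3.** *In the chart (4), the metric (3) is*
$$
g_x(b,c)=\langle\mu,bc(1+x)^{-1}\rangle=\sum_{k\ge0}(-1)^k\langle\mu,bcx^k\rangle,\qquad b,c\in W. \tag{5}
$$
*It is the Hessian of the function*
$$
\phi(x)=\sum_{k\ge0}\frac{(-1)^k\langle\mu,x^{k+2}\rangle}{(k+1)(k+2)}=\langle\mu,(1+x)\log(1+x)-x\rangle. \tag{6}
$$

*Proof.* Put $u=1+x$. In the chart, $b\in W$ represents the tangent vector $b\mu=(u^{-1}b)(u\mu)$. This is the value of $h_\#(u^{-1}b)$ at the point $u\mu$. Hence, by (3),
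$$
g_x(b,c)=\langle u\mu,(u^{-1}b)(u^{-1}c)\rangle=\langle\mu,bcu^{-1}\rangle.
$$
The power series (6) can be differentiated term by term for $\|x\|<1$. The second derivative of $x^{k+2}$ in the directions $b,c$ is $(k+1)(k+2)\,bcx^k$, so the Hessian of (6) is (5). ∎

These three propositions give the theorem of Benayadi and Boucetta [4, Theorem 7.1].

**Theorem 3.1.** *Let $\mathcal A$ be a finite dimensional real commutative associative algebra. Then:*

1. *$(\mathcal A^*,\nabla,h)$ is a generalized pseudo-Hessian manifold.*
2. *It is a generalized affine special real manifold if and only if $\mathcal A^4=0$.*
3. *The orbits of $\Phi$ are the leaves of the singular foliation associated to $\operatorname{Im}h_\#$.*
4. *Every orbit, with the restriction of $\nabla$ and the metric (3), is a pseudo-Hessian manifold. If $\mathcal A^4=0$, every orbit is an affine special real manifold.*

*Proof.* By Proposition 3.1, $T$ is totally symmetric, and $\mathcal DT=0$ exactly when every linear form vanishes on $\mathcal A^4$. This gives 1 and 2. Assertion 3 is Proposition 3.2.

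Any point of an orbit can be taken as the center $\mu$ of the chart (4), so Proposition 3.3 gives a smooth potential near every point. If $\mathcal A^4=0$, then (5) reduces to $g_x(b,c)=\langle\mu,bc\rangle-\langle\mu,bcx\rangle$, whose second derivatives in $x$ vanish. This gives 4. ∎

Formula (5) also decides the last property for each orbit separately.

**Corollary 3.1.** *The orbit $O_\mu$ is affine special real if and only if $\mu$ vanishes on $\mathcal A^4$.*

*Proof.* Differentiating (5) twice at $x=0$ gives
$$
(\nabla^2g)_\mu(a\mu,b\mu,c\mu,d\mu)=2\langle\mu,abcd\rangle
$$
for $a,b,c,d\in W$. Both sides depend only on $a\mu,b\mu,c\mu,d\mu$, so the formula holds for all $a,b,c,d\in\mathcal A$. Thus $\nabla^2g$ vanishes at $\mu$ exactly when $\mu$ vanishes on $\mathcal A^4$. Since $\mathcal A^4$ is an ideal, this condition passes from $\mu$ to every $e^a\mu$. ∎

**Remark 1.** If $\mathcal A$ is nilpotent, all the series above are finite and the condition $\|x\|<1$ can be dropped. Then $O_\mu$ is the whole affine subspace $E_\mu$, and (6) is a global polynomial potential.

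## 4. Some examples

We conclude by applying (6) to three of the algebras considered in [4, Example 4]. In each case $(e_i)$ is a basis of $\mathcal A$, and $y_i(\nu)=\langle\nu,e_i\rangle$ are the coordinates on $\mathcal A^*$.

**Example 1.**

1. Let $\mathcal A=\mathbb R^n$ with the componentwise product, and let $\mu=\sum m_ie_i^*$. In the chart (4) we have $y_i=(1+x_i)m_i$, so
$$
\phi=\sum_{m_i\ne0}\Big(y_i\log\frac{y_i}{m_i}-y_i+m_i\Big).
$$
Up to an affine function, this is the classical potential $\sum_{m_i\neq0} y_i\log|y_i|$.

2. Let $\mathcal A$ have the basis $e_i=t^i$, $1\le i\le3$, with $t^4=0$, and let $\mu=me_3^*$ with $m\neq0$. The orbit is the plane $y_3=m$. For $x=pe_1+qe_2$ we have $(y_1,y_2)=(mq,mp)$, and
$$
\phi=m\Big(pq-\frac{p^3}6\Big)=\frac{y_1y_2}{m}-\frac{y_2^3}{6m^2}.
$$
This orbit is affine special real.

3. Let $\mathcal A$ have the basis $e_i=t^i$, $1\le i\le4$, with $t^5=0$, and let $\mu=me_4^*$ with $m\ne0$. The orbit is the hyperplane $y_4=m$. For $x=pe_1+qe_2+re_3$ we have $(y_1,y_2,y_3)=(mr,mq,mp)$, and
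$$
\phi=\frac{y_1y_3}{m}+\frac{y_2^2}{2m}-\frac{y_2y_3^2}{2m^2}+\frac{y_3^4}{12m^3}.
$$
Since $\langle\mu,e_1^4\rangle=m\ne0$, this orbit is not affine special real. Item 5 of [4, Example 4] lists this algebra as satisfying $\mathcal A^4=0$, although $e_1^4=e_4$. That slip does not affect the theorem.
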